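\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\D}{\,\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Mfix}{\cM^{\mathsf{fix}}_m}
\newcommand{\Mrand}{\cM^{\mathsf{rand}}_m}
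\newcommand{\Mad}{\cM^{\mathsf{ad}}_m}

\title{Exact Minimax Risk Asymptotics for Lipschitz Operator Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the minimax risk of learning a bounded $L$-Lipschitz operator between infinite-dimensional Hilbert spaces from $m$ noisy, randomly placed samples. The error is measured in $L^p$, $1\le p<\infty$, with respect to a Gaussian measure whose covariance eigenvalues decay algebraically or exponentially. One formula covers both kinds of decay and, under explicit side conditions, both Hilbert-valued noise and white noise. It does not depend on $p$, and adaptive sampling cannot improve on it. For the Wiener measure it gives $\pi L/(2\log m)$. Earlier results gave the order of the logarithm of the risk for exponential decay, and the order of the $L^2$-risk for algebraic decay. For general product measures with eigenvalues $\exp(-\tau i^\omega)$, we also find the order of the log-risk for every $\omega>0$, and its exact leading constant when the coordinate densities are uniformly bounded or identical. This answers two questions of Adcock, Maier and Parhi.
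\end{abstract}

\section{Introduction}

Operator learning seeks to recover a map $F:\cX\to\cY$ between function spaces, such as the solution map of a differential equation, from examples. As a statistical problem, it is regression with infinite-dimensional covariates and responses. One observes
\begin{equation}\label{data}
Y_j=F(X_j)+\sigma E_j,\qquad j=1,\dots,m,
\end{equation}
and measures the difficulty of a class $\cF$ by the \emph{minimax risk}
\[
\cM_m=\inf_{\text{design}}\ \inf_{\widehat F}\ \sup_{F\in\cF}\ \bbE\|F-\widehat F\|_{L^p_\mu(\cX;\cY)} .
\]
Here $\mu$ is a probability measure on $\cX$, with covariance eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$.

Adcock, Maier and Parhi \cite{AMP} studied this quantity for bounded Lipschitz operators. Their main theorem states that $-\log\cM_m\asymp(\log m)^{\omega/(\omega+1)}$ when $\lambda_i=\exp(-\tau i^\omega)$ and $\omega\ge1$. They left open the constant in this relation, the range $\omega<1$, and the case $\lambda_i=i^{-\tau}$. In the last case, Liu \cite{Liu} recently found the order of the risk for $p=2$. It is $(\log m)^{-\tau/2}$ for random designs and infinite-dimensional $\cY$. These results lead to the following question.

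\begin{center}
\emph{What is the minimax risk itself, up to a factor that tends to one?}
\end{center}

We answer this question for Gaussian $\mu$ and random designs. If $L$ is the Lipschitz constant, then
\[
\cM_m\sim L\Big(\frac{I_\tau}{\log m}\Big)^{\tau/2}
\qquad\text{and}\qquad
\cM_m\sim \E L\max_{k\ge0}\Big(\frac{\sqrt{\lambda_1\cdots\lambda_k}}{m}\Big)^{\frac1{k+\kappa}}
\]
for $\lambda_i=i^{-\tau}$ and $\lambda_i=\exp(-\tau i^\omega)$, respectively. Here $I_\tau$ is an explicit integral and $\kappa$ is determined by the noise model. Both formulas express one principle: the number of samples needed to reach error $L\eps$ is governed by the entropy of the eigenvalues of the Gaussian kernel of bandwidth $\eps$.

\subsection{Motivations}

When the risk decays subalgebraically, constants matter a great deal. If $\cM_m\sim C(\log m)^{-\tau/2}$, then error $\eps$ requires $\exp((1+o(1))(C/\eps)^{2/\tau})$ samples. An unknown constant in the risk therefore leaves the sample size undetermined up to a power. Exact asymptotics also permit comparisons that orders of magnitude cannot make. They show whether anything is gained by choosing inputs adaptively, whether a stronger error norm has a price, and when the noise model becomes visible in the risk.

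\subsection{Implications and related work}

\paragraph{Minimax rates for operator learning.}
We work in the model of \cite{AMP}. See \cite{BFN} for a survey, \cite{KLM} for noiseless lower bounds and \cite{HWZ} for holomorphic operators. The closest result is that of Liu \cite{Liu}. For $\lambda_i\asymp i^{-\tau}$, $p=2$, Hilbert-valued noise and a family of product measures including Gaussian and uniform ones, the random-design risk has order $(\log m)^{-(\tau+1)/2}\min\{\dim\cY,\log m\}^{1/2}$ and the fixed-design risk has order $(\log m)^{-(\tau-1)/2}$. Adaptive designs and white noise are listed there as open. For Gaussian $\mu$ and $\dim\cY=\infty$, we replace the order by an asymptotic equality, and extend it to all $p<\infty$, to adaptive designs, to white noise and to exponential decay.

\paragraph{Spectral approximation of Lipschitz maps.}
The upper bounds in \cite{AGM,BK,Liu} truncate a Hermite expansion and control the remainder by a Dirichlet energy. We keep this idea. To reach the exact constant, we replace the Hermite polynomials by the eigenfunctions of a Schr\"odinger operator whose potential vanishes on the typical set of $\mu$. For $p>2$ we combine a weighted estimate with a recentring argument. The weighted estimate uses conjugation in the manner of Combes and Thomas \cite{CT}, and a Fourier representation of spectral multipliers as in \cite{CGT}.

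\paragraph{Gaussian priors and kernel spectra.}
Obtaining an exact constant from a Gaussian prior that nearly lives on the model class goes back to Pinsker \cite{Pinsker}. Liu \cite{Liu} builds a prior by applying a Gaussian matrix to a unit-norm tensor product of trigonometric features. We use the same device with the feature map of the Gaussian kernel, which turns out to be asymptotically least favourable. The eigenexpansion of this kernel is classical \cite[Section 4.3.1]{RW}. Treating the log-eigenvalues of a tensor product as sums of independent variables is familiar from average-case approximation \cite{LT,Khartov}, and the entropy of kernel covariance operators is studied in \cite{Bach}.

\subsection{Road map and paper organization}

The results are stated in Section \ref{sec:main}. Sections \ref{sec:lower} and \ref{sec:upper} prove lower and upper bounds at a prescribed accuracy, and Section \ref{sec:proofs} combines them. Section \ref{sec:further} gives examples and examines the hypotheses. Section \ref{sec:conclusion} lists what remains open.

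\section{Main results and discussion}\label{sec:main}

\subsection{Setup and assumptions}

Let $\cX$ and $\cY\ne\{0\}$ be real, separable Hilbert spaces with $\dim\cX=\infty$. We write $|\cdot|$ for Hilbert norms and $\|\cdot\|_p$ for $L^p_\mu$-norms. The parameters $B,L,\sigma>0$ and $1\le p<\infty$ are fixed.

\begin{assumption}[Assumptions on $\mu$]\label{ass:mu}
The measure $\mu$ is the law of $\sum_i\sqrt{\lambda_i}\xi_i\phi_i$. Here $\{\phi_i\}$ is an orthonormal basis of $\cX$, the $\xi_i$ are independent with mean zero and variance one, and $\lambda_1\ge\lambda_2\ge\cdots>0$ satisfy one of the following:
\begin{itemize}
\item[(A)] $\lambda_i\asymp i^{-\tau}$ for some $\tau>1$;
\item[(E)] $\log(1/\lambda_i)\sim\tau i^\omega$ for some $\tau,\omega>0$.
\end{itemize}
\end{assumption}

The noise terms $E_j$ are i.i.d. Each of the following two models comes with a class $\cF$ and an exponent $\kappa$.

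\begin{assumption}[Hilbert-valued Gaussian noise]\label{ass:hilbert}
$E_j$ is centred Gaussian in $\cY$. Its covariance has trace one, eigenvalues $\upsilon_1\ge\upsilon_2\ge\cdots\ge0$ and orthonormal eigenvectors $\psi_l$. The class $\cF$ consists of the $L$-Lipschitz maps $F:\cX\to\cY$ with $\sup_x|F(x)|\le B$, and $\kappa=2$.
\end{assumption}

\begin{assumption}[White noise]\label{ass:white}
The coordinates of $E_j$ in an orthonormal basis $\{\psi_l\}$ of $\cY$ are independent standard normal variables, and we set $\upsilon_l=1$. For a given $t>0$, the class $\cF$ consists of the $L$-Lipschitz maps with $\sup_x\sum_l l^{2t}\langle F(x),\psi_l\rangle^2\le B^2$, and $\kappa=2+1/t$.
\end{assumption}

Assumption \ref{ass:mu} and one of the two noise models are in force throughout. As in \cite{AMP}, $\Mfix$ denotes the minimax risk over deterministic designs. Likewise, $\Mrand$ denotes the minimax risk over designs drawn i.i.d.\ from a probability measure $\nu$, independently of the noise, with an infimum over $\nu$. We also consider the risk $\Mad$ over \emph{adaptive} designs, in which $X_j$ is a measurable function of the earlier observations and an independent random seed. Clearly $\Mad\le\min\{\Mfix,\Mrand\}$.

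The exact asymptotics hold in the following setting.

\begin{assumption}[Gaussian setting]\label{ass:gauss}
The $\xi_i$ are standard normal and $\dim\cY=\infty$. In addition:
\begin{itemize}
\item[(i)] in case (A) with white noise, $t<\tau/2$;
\item[(ii)] in case (E) with $\omega\ge1$ and Hilbert-valued noise, $\upsilon_l\ge c\,l^{-C}$ for some $c,C>0$ and all $l$.
\end{itemize}
\end{assumption}

\subsection{Main results}\label{ss:main}

For $u>0$, let $a=a(u)>0$ solve $a(a+1)=u$, and let
\[
g(u)=(a+1)\log(a+1)-a\log a .
\]
This is the entropy of the geometric distribution on $\mathbb N_0$ with mean $a$. Define
\begin{equation}\label{S-def}
S(\eps)=\sum_{i\ge1}g(\lambda_i/\eps^2),\qquad \Lambda(\eps)=S(\eps)+\kappa\log(1/\eps).
\end{equation}
The function $\Lambda$ is a decreasing bijection from $(0,\infty)$ to $\bbR$.

\begin{theorem}[Exact asymptotics of the minimax risk]\label{thm:main}
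Suppose that Assumption \ref{ass:gauss} holds, and let $\eps_m$ solve $\Lambda(\eps_m)=\log m$. Then, for every $1\le p<\infty$,
\[
\Mrand\sim\Mad\sim L\eps_m,\qquad m\to\infty .
\]
In case (A), and in case (E) with $\omega<1$, this is attained by the design $\nu=\mu$.
\end{theorem}

Thus the leading term does not depend on $p$, $B$ or $\sigma$. The next two results make it explicit.

\begin{theorem}[Exponentially-decaying $\lambda_i$]\label{thm:exp}
Suppose that Assumption \ref{ass:gauss} and (E) hold, with any $\omega>0$. Then
\[
\Mrand\sim\Mad\sim\E L\max_{k\in\mathbb N_0}\Big(\frac{\sqrt{\lambda_1\cdots\lambda_k}}{m}\Big)^{\frac1{k+\kappa}},\qquad m\to\infty .
\]
\end{theorem}

\begin{theorem}[Algebraically-decaying $\lambda_i$]\label{thm:alg}
Suppose that Assumption \ref{ass:gauss} holds and $\lambda_i\sim c_0i^{-\tau}$ with $c_0>0$ and $\tau>1$. Then, as $m\to\infty$,
\[
\Mrand\sim\Mad\sim L\sqrt{c_0}\,\Big(\frac{I_\tau}{\log m}\Big)^{\tau/2},
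\qquad I_\tau=\int_0^\infty\frac{\beta\D\beta}{(2\sinh(\beta/2))^{2-2/\tau}} .
\]
\end{theorem}

Our last result concerns the logarithm of the risk. It needs no part of Assumption \ref{ass:gauss}, and it includes fixed designs. Given $\iota\in(0,1]$, we call $\mu$ \emph{$\iota$-regular} if there is $M<\infty$ such that the law of every $\xi_i$ is a mixture giving weight $\iota$ to a probability density bounded by $M$. Put
\[
C_*=\Big(\frac\tau2\Big)^{\frac1{\omega+1}}\Big(\frac{\omega+1}{\omega}\Big)^{\frac\omega{\omega+1}} .
\]

\begin{theorem}[The rate constant for general measures]\label{thm:general}
Suppose that (E) holds with any $\omega>0$, that $\sup_i\bbE|\xi_i|^p<\infty$ and that $\mu$ is $\iota$-regular. Let $\cM_m$ be any of the three minimax risks. Then
\[
C_*-o(1)\le\frac{-\log\cM_m}{(\log m)^{\omega/(\omega+1)}}\le\iota^{-\frac\omega{\omega+1}}C_*+o(1),\qquad m\to\infty .
\]
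If the $\xi_i$ have uniformly bounded densities, or a common density, then the ratio converges to $C_*$.
\end{theorem}

\begin{remark}
In \cite{AMP}, the densities of the $\xi_i$ are assumed to be at least some $b_0>0$ on an interval $[-a_0,a_0]$. This implies $\iota$-regularity with $\iota=2a_0b_0$. Hence Theorem \ref{thm:general} contains \cite[Theorems 2.5 and 2.6]{AMP}, and extends them to $0<\omega<1$ under the same hypotheses.
\end{remark}

\paragraph{Conventions.}
Dividing $F$, $B$ and $\sigma$ by $L$, we take $L=1$ in all proofs. We write $x^D=(\langle x,\phi_i\rangle)_{i\le D}$ and denote its law under $\mu$ by $\mu_D$. Functions on $\bbR^D$ are also viewed as functions on $\cX$. With $a=a(u)$, set
\[
\beta(u)=\log(1+1/a),\qquad b(u)=\frac{u\beta(u)}{2a+1}.
\]
We write $a_i,\beta_i,b_i$ for the values at $u_i=\lambda_i/\eps^2$, and define
\[
d=d(\eps)=\sum_ib_i,\qquad k(\eps)=\#\{i:\lambda_i\ge\eps^2\},\qquad U(\eps)=\sum_i\log_+(\sqrt{\lambda_i}/\eps).
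\]
The real number $d$ plays the role of an effective dimension. Constants $C$ and $o(\cdot)$ terms may depend on the fixed parameters, including a tolerance $\delta$. They never depend on $F$, $m$, $D$ or the design. Constants $C_p$ depend on $p$ only.

\section{Lower bounds on the minimax risk}\label{sec:lower}

We prove two lower bounds. Since $\|\cdot\|_1\le\|\cdot\|_p$, it suffices to treat $p=1$.

\begin{theorem}\label{t:lb}
Suppose that Assumption \ref{ass:gauss} holds and let $0<\delta<1/2$. If $\eps$ is sufficiently small and $\log m\le\Lambda(\eps)-3\delta d(\eps)$, then $\Mad\ge(1-2\delta)\eps$.
\end{theorem}

\begin{theorem}\label{t:lb-gen}
Suppose that (E) holds and $\mu$ is $\iota$-regular, and let $0<\delta<\iota$. If $h$ is sufficiently small and $\log m\le(\iota-\delta)U(h)$, then $\Mad\ge h/(16k(h))$.
\end{theorem}

\subsection{Key ingredients}

The first two lemmas are also used for the upper bounds.

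\begin{lemma}[Spectral sums]\label{l:sums}
Write $k=k(\eps)$. The following hold, with limits taken as $\eps\to0$.
\begin{itemize}
\item[(i)] $0<b\le\min\{1/2,g\}$, $u\beta^2\le1$ and $S\ge U$.
\item[(ii)] For $0<\eta\le1$, we have $\Lambda(\E^{-\eta}\eps)-\Lambda(\eps)\ge2\eta\,d(\eps)\ge\frac\eta4\,d(\E^{-\eta}\eps)$.
\item[(iii)] $d\asymp k$ and $\sum_{i>d\log d}g(u_i)=o(d)$. Moreover, $k\asymp\eps^{-2/\tau}$ under (A), and $k\sim(\frac2\tau\log\frac1\eps)^{1/\omega}$ under (E).
\item[(iv)] Under (E),
\[
\sum_{i>2k}\sqrt{\lambda_i}=o(\eps),\qquad U(\eps)\sim\Big(\frac{\log(1/\eps)}{C_*}\Big)^{\frac{\omega+1}\omega},\qquad S(\eps)=U(\eps/\E)+o(d).
\]
\end{itemize}
In particular, $\log(1/\eps)=o(d)$ under (A), and under (E) with $\omega<1$.
\end{lemma}

\begin{proof}
Direct calculation gives
\begin{equation}\label{g-facts}
u=\frac1{4\sinh^2(\beta/2)},\quad g=\log(1+a)+a\beta,\quad g'(u)=\frac\beta{2a+1},\quad b=ug'(u)=\frac{\beta}{2\sinh\beta}.
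\end{equation}
Part (i) follows, using $b\le a\beta$ and $1+a\ge\sqrt u$. We also see that $b$ is increasing in $u$ and $g'$ is decreasing. Therefore
\[
g(\E^{2\eta}u)-g(u)=\int_0^{2\eta}b(\E^su)\D s\ge2\eta\, b(u),\qquad b(\E^{2\eta}u)\le\E^2b(u),
\]
which gives (ii).

The asymptotics of $k$ are immediate from Assumption \ref{ass:mu}. Note that $g(u)\le Cu^\theta$ for each fixed $\theta\in(0,1)$. Under (A), take $\theta>1/\tau$. Then $\sum_{i>Jk}g(u_i)\le CJ^{1-\theta\tau}k$ for all $J\ge1$. Under (E), fix $\eta\in(0,1]$. Since $\log(1/\eps^2)\sim\tau k^\omega$, there is $c>0$ such that $u_i\le\exp(-ci^\omega)$ for all $i>(1+\eta)k$ once $\eps$ is small. Hence
\begin{equation}\label{E-tail}
\sum_{i>(1+\eta)k}\sqrt{u_i}\to0,\qquad\text{and similarly}\qquad\inf_{i\le(1-\eta)k}u_i\to\infty .
\end{equation}
In both cases, (iii) follows from these tail bounds, part (i) and the inequality $d\ge b(1)k$.

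The first claim in (iv) is contained in \eqref{E-tail}. The second follows from
\[
U(\eps)=k\log(1/\eps)-\tfrac12\sum_{i\le k}\log(1/\lambda_i)\sim\tfrac\omega{\omega+1}\,k\log(1/\eps).
\]
Finally, the function $g(u)-\log_+(\E\sqrt u)$ is bounded, is $O(\sqrt u)$ at zero, and tends to zero at infinity. By \eqref{E-tail}, its sum over the $u_i$ is at most $C\eta k+o(k)$ in absolute value, with $C$ independent of $\eta$. This gives the third claim.
\end{proof}

The next lemma connects the lower and upper bounds. It diagonalizes the Gaussian kernel, and shows that minus the logarithm of the associated integral operator is a Schr\"odinger operator. Let $H^1(\mu_D)$ be the space of $f\in L^2(\mu_D)$ whose weak gradient is in $L^2(\mu_D)$. For Gaussian $\mu$, recall that $C_c^\infty$ is dense in $H^1(\mu_D)$, and that multiplication by a coordinate is bounded from $H^1(\mu_D)$ to $L^2(\mu_D)$.

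\begin{lemma}[The Gaussian kernel]\label{l:kernel}
Let $\mu$ be Gaussian and $D\in\mathbb N$. Define
\[
\rho_\alpha=\prod_{i\le D}\frac{\E^{-\beta_i\alpha_i}}{1+a_i}\quad(\alpha\in\mathbb N_0^D),\qquad V(x)=\sum_{i\le D}b_i\Big(\frac{x_i^2}{\lambda_i}-1\Big).
\]
Then $\sum_\alpha\rho_\alpha=1$, and there is an orthonormal basis $\{e_\alpha\}$ of $L^2(\mu_D)$ such that
\begin{equation}\label{mercer}
\sum_\alpha\rho_\alpha e_\alpha(x)e_\alpha(x')=\exp\Big(-\frac{|x-x'|^2}{2\eps^2}\Big),\qquad x,x'\in\bbR^D,
\end{equation}
and, for all $f\in H^1(\mu_D)$,
\begin{equation}\label{log-kernel}
\sum_\alpha\log\frac1{\rho_\alpha}\,\langle f,e_\alpha\rangle^2=\eps^2\sum_{i\le D}b_i\|\partial_if\|_2^2+\int\Big(V+\sum_{i\le D}(g(u_i)-b_i)\Big)f^2\D\mu_D .
\end{equation}
\end{lemma}

\begin{proof}
Both identities tensorize, so we take $D=1$, drop the index, and use the standard normal variable $z=x/\sqrt\lambda$. Since $\E^{-\beta}=a/(a+1)$, the $\rho_\alpha$ form the geometric distribution with mean $a$. Let $s=2a+1$, let $H_\alpha$ be the orthonormal Hermite polynomials for the standard normal law, and put
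\[
e_\alpha=s^{1/4}\E^{-az^2/2}H_\alpha(\sqrt s\,z).
\]
The substitution $y=\sqrt s\,z$ shows that this is an orthonormal basis. Mehler's formula states that
\[
\sum_\alpha\theta^\alpha H_\alpha(y)H_\alpha(y')=\frac1{\sqrt{1-\theta^2}}\exp\Big(\frac{2\theta yy'-\theta^2(y^2+y'^2)}{2(1-\theta^2)}\Big),\qquad|\theta|<1 .
\]
Take $\theta=a/(a+1)$, so that $1-\theta^2=s/(a+1)^2$. The left side of \eqref{mercer} then equals $\exp(-u(z-z')^2/2)$, as claimed.

The adjoint of $\partial_z+az$ is $-\partial_z+(a+1)z$. By the Hermite recurrence, this adjoint maps $e_{\alpha-1}$ to $\sqrt{s\alpha}\,e_\alpha$. Parseval's identity and Gaussian integration by parts now give
\[
s\sum_\alpha\alpha\langle f,e_\alpha\rangle^2=\|\partial_zf+azf\|_2^2=\|\partial_zf\|_2^2+\int(uz^2-a)f^2\D\mu_1 .
\]
Multiply by $\beta/s$ and add $\log(1+a)\|f\|_2^2$. This gives \eqref{log-kernel}, because $\partial_z=\sqrt\lambda\,\partial_x$, $\beta\lambda/s=\eps^2b$ and $\log(1+a)-a\beta/s=g-2b$.
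\end{proof}

We also use the following standard bound. It combines Chevet's inequality (in the form given by the Sudakov--Fernique comparison), Dudley's entropy bound and Gaussian concentration. See \cite[Chapters 5, 7 and 8]{Ver}.

\begin{lemma}[Suprema of Gaussian vectors]\label{l:chevet}
Let $T$ be a subset of the unit sphere of $\ell^2$, with covering numbers $N(T,\eta)$. Let $Z_1,\dots,Z_n$ be independent, separable, centred Gaussian processes on $T$ whose covariance is the inner product. Then, for $s>0$, with probability at least $1-\E^{-s^2/2}$,
\[
\sup_T\Big(\sum_lZ_l^2\Big)^{1/2}\le\sqrt n+C\int_0^2\sqrt{\log N(T,\eta)}\D\eta+s,
\]
where $C$ is universal.
\end{lemma}

\subsection{Proofs of Theorems \ref{t:lb} and \ref{t:lb-gen}}

\begin{proof}[Proof of Theorem \ref{t:lb}]
The proof has five steps.

\smallskip\noindent\textit{Step 1: Construction of the prior.}
Let $D=\lceil d\log d\rceil$. Let $n=\lceil D\log^2(1/\eps)\rceil$ for Hilbert-valued noise, and $n=\lfloor(B/\eps)^{1/t}\rfloor$ for white noise. By Lemma \ref{l:sums}(iii) and Assumption \ref{ass:gauss}(i),
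\begin{equation}\label{n-large}
D\log(1/\eps)=o(n).
\end{equation}
Define $\Phi(x)=(\sqrt{\rho_\alpha}e_\alpha(x))_\alpha\in\ell^2$ for $x\in\bbR^D$. Let $f=(f_1,\dots,f_n)$ consist of independent, smooth, centred Gaussian fields on $\bbR^D$ with covariance \eqref{mercer}. Let $\mathbb B\subset\bbR^D$ be the closed ball of radius $1/\eps$ about the origin. For $x\in\cX$, let $Px$ be the point of $\mathbb B$ nearest to $x^D$. The prior is the law of
\[
F(x)=\frac{(1-\delta)\eps}{\sqrt n}\sum_{l=1}^nf_l(Px)\psi_l .
\]

\smallskip\noindent\textit{Step 2: The prior nearly lives on $\cF$.}
Differentiating \eqref{mercer} gives $|\Phi|=1$, $|\partial_w\Phi|=|w|/\eps$ and $|\partial_w\partial_{w'}\Phi|\le\sqrt3|w||w'|/\eps^2$. Hence the set
\[
T=\{\Phi(x),\ \eps\,\partial_w\Phi(x):x\in\mathbb B,\ |w|=1\}
\]
lies in the unit sphere, and $N(T,\eta)\le(C/(\eps^2\eta))^{2D}$ for $\eta\le2$. Its entropy integral is at most $C\sqrt{D\log(1/\eps)}=o(\sqrt n)$. Let $\Omega$ be the event that $|f(x)|$ and $\eps|\partial_wf(x)|$ are at most $(1+\delta)\sqrt n$ for all $x\in\mathbb B$ and $|w|=1$. Lemma \ref{l:chevet} and \eqref{n-large} give
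\[
\bbP(\Omega^c)\le\E^{-\delta^2n/8}\le\eps^4
\]
for small $\eps$. On $\Omega$, the map $F$ is $1$-Lipschitz, because $\mathbb B$ is convex and $P$ is $1$-Lipschitz. It also satisfies $|F|\le\eps\le B$. In the white noise case, $\sum_ll^{2t}\langle F,\psi_l\rangle^2\le n^{2t}\eps^2\le B^2$. Thus $F\in\cF$ on $\Omega$.

\smallskip\noindent\textit{Step 3: The posterior variance.}
Fix an adaptive design, and regard its seed as part of the data. The components of $Y_j$ orthogonal to $\psi_1,\dots,\psi_n$ are independent noise. After rescaling, the component along $\psi_l$, $l\le n$, equals $f_l(PX_j)$ plus independent Gaussian noise of variance at least
\[
\varsigma^2=n\sigma^2\upsilon_n/\eps^2 .
\]
Each $X_j$ is determined by the preceding data. Conditioning on one observation at a time therefore yields the same posterior as for a fixed design at the realized points. So, given the data, the $f_l$ are independent Gaussian fields, and for $x\in\bbR^D$,
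\[
\operatorname{Var}(f_l(x)\mid\text{data})\ge1-\langle\Phi(x),Q\Phi(x)\rangle,
\]
where
\[
Q=\Sigma(\Sigma+\varsigma^2)^{-1},\qquad\Sigma=\sum_{j=1}^m\Phi(PX_j)\otimes\Phi(PX_j).
\]
If $\varsigma=0$, then $Q$ is the projection onto the range of $\Sigma$. We have $0\le Q\le I$. Since $\Sigma$ has rank at most $m$ and trace $m$,
\begin{equation}\label{trQ}
\Tr Q\le m\min\{1,\varsigma^{-2}\}\le m\,\eps^\kappa\E^{o(d)} .
\end{equation}
The last inequality is trivial if $\log(1/\eps)=o(d)$. For white noise, it holds because $\varsigma^{-2}\asymp\eps^{2+1/t}$. In the remaining case, $n$ is bounded by a power of $d$, and Assumption \ref{ass:gauss}(ii) gives $\upsilon_n\ge\E^{-o(d)}$.

\smallskip\noindent\textit{Step 4: The data explain a vanishing part of the variance.}
Draw a multi-index $\alpha$ with probability $\rho_\alpha$. Its entries are independent and geometric, with means $a_i$ and variances $u_i$. By Lemma \ref{l:sums}, the variable $\log(1/\rho_\alpha)$ has mean $\sum_{i\le D}g(u_i)=S(\eps)-o(d)$ and variance $\sum_{i\le D}\beta_i^2u_i\le D=o(d^2)$. Put $\theta=\E^{-S(\eps)+2\delta d}$. By Chebyshev's inequality, $\sum_{\rho_\alpha>\theta}\rho_\alpha=o(1)$. Using orthonormality of the $e_\alpha$, then \eqref{trQ} and the hypothesis on $m$, we get
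\[
\int\langle\Phi,Q\Phi\rangle\D\mu_D=\sum_\alpha\rho_\alpha Q_{\alpha\alpha}\le\theta\Tr Q+o(1)\le\E^{-\delta d+o(d)}+o(1)=o(1).
\]
Also $\mu\{Px\ne x^D\}\le\eps^2\sum_i\lambda_i$. Hence $\int\langle\Phi(Px),Q\Phi(Px)\rangle\D\mu(x)=o(1)$, uniformly in the data.

\smallskip\noindent\textit{Step 5: The risk.}
A centred Gaussian vector $\Xi$ satisfies $\bbE|\Xi+y|\ge\bbE|\Xi|$ for every $y$, by symmetry and convexity. Let $\zeta$ be standard normal in $\bbR^n$. By Step 3, every estimator satisfies
\[
\bbE\big[|F(x)-\widehat F(x)|\bigm|\text{data}\big]\ge(1-\delta)\eps\,\frac{\bbE|\zeta|}{\sqrt n}\big(1-\langle\Phi(Px),Q\Phi(Px)\rangle\big)^{1/2}.
\]
Since $\bbE|\zeta|/\sqrt n\to1$ and $\sqrt s\ge s$ on $[0,1]$, Step 4 gives $\bbE\|F-\widehat F\|_1\ge(1-\delta-o(1))\eps$ under the prior. We may assume that $|\widehat F|\le B$ pointwise, since projecting onto this ball does not increase the loss on $\cF$. By the Cauchy--Schwarz inequality, $\Omega^c$ then contributes at most $(B+\eps)\bbP(\Omega^c)^{1/2}=o(\eps)$ to the expectation. The contribution of $\Omega$ is at most the worst-case risk over $\cF$, and the result follows.
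\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lb-gen}]
Let $k=k(h)$, and tile $\bbR^k$ by a grid of half-open cubes of side $h$. Let $\Delta(x)$ be the distance from $x^k$ to the union of their boundaries. Under a uniformly random shift of the grid, the event $\Delta(x)\ge h/(4k)$ has probability $(1-\frac1{2k})^k\ge\frac12$ for every $x$. We may therefore fix a shift for which $\mu\{\Delta\ge h/(4k)\}\ge\frac12$.

We claim that any $m$ cubes have total $\mu_k$-mass at most $1/4$ when $h$ is small. Let $\chi_i$ be independent Bernoulli$(\iota)$ variables that select the bounded component of the law of $\xi_i$. Assume that $M\ge1$, and put $\ell_i=\log(\sqrt{\lambda_i}/h)$. Conditionally on the $\chi_i$, every cube has mass at most $M^k\exp(-\sum_{i\le k}\chi_i\ell_i)$. The sum in the exponent has mean $\iota U(h)$ and variance at most $\ell_1U(h)$. By Lemma \ref{l:sums}, both $\ell_1$ and $k$ are $o(U(h))$. So, with probability $1-o(1)$, every cube has conditional mass at most $\exp(-(\iota-\delta/2)U(h))$. The claim follows from the hypothesis on $m$.

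Give each cube an independent uniform sign. Let $F(x)=\pm\Delta(x)\psi_1$, with the sign of the cube containing $x^k$. If $x^k$ and $x'^k$ lie in different cubes, then $\Delta(x)+\Delta(x')\le|x-x'|$. Hence $F$ is $1$-Lipschitz, and $F\in\cF$ once $h\le B$. Any adaptive design visits at most $m$ cubes. Given the data, the signs of the other cubes remain uniform, so the conditional expected error at a point $x$ of such a cube is at least $\Delta(x)$. The Bayes risk is therefore at least $\frac h{4k}(\frac12-\frac14)$.
\end{proof}

\section{Upper bounds on the minimax risk}\label{sec:upper}

We now prove the two matching upper bounds.

\begin{theorem}\label{t:ub}
Let $\mu$ be Gaussian and $0<\delta<1/2$. If $\eps$ is sufficiently small and $\log m\ge\Lambda(\eps)+3\delta d(\eps)$, then $\Mrand\le(1+C_p\delta)\eps$. Under (A), and under (E) with $\omega<1$, the design $\nu=\mu$ achieves this bound.
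\end{theorem}

\begin{theorem}\label{t:ub-gen}
Suppose that (E) holds and $\sup_i\bbE|\xi_i|^p<\infty$. There is a constant $C$ such that the following holds for all sufficiently small $h$, with $k=k(h)$. If
\begin{equation}\label{hist-cond}
\log m\ge U(h)+\kappa\log(1/h)+Ck\log k,
\end{equation}
then there are a finite set $\cG\subset\cX$ and an estimator $F_0$, which is a simple function of $x^k$, such that
\[
\sup_{F\in\cF}\big(\bbE\|F-F_0\|_p^p\big)^{1/p}\le Ckh .
\]
One may use either a fixed design in $\cG$, or any random design $\nu\ge\frac12\nu_0$, where $\nu_0$ is the uniform distribution on $\cG$.
\end{theorem}

\subsection{A histogram estimator}

We prove Theorem \ref{t:ub-gen} first, since it supplies a pilot estimate for Theorem \ref{t:ub}. The estimator is the histogram of \cite{AMP}, with geometrically graded cells in place of equal ones.

\begin{proof}[Proof of Theorem \ref{t:ub-gen}]
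Let $T=\sqrt k\,h^{-p/2}$. For $i\le k$, let $\eta_i=h/\sqrt{\lambda_i}\le1$, and let $\gamma_i$ round a real number towards zero to the set
\[
\{\pm((1+\eta_i)^j-1):j\in\mathbb N_0\}\cap[-T,T].
\]
This set has at most $C\log(1/h)/\eta_i$ elements, and $|z-\gamma_i(z)|\le\eta_i(1+|z|)$ for $|z|\le T$. For $x=\sum_i\sqrt{\lambda_i}\xi_i\phi_i$, put $\gamma(x)=\sum_{i\le k}\sqrt{\lambda_i}\gamma_i(\xi_i)\phi_i$, and let $\cG$ be the range of $\gamma$. Since $\log(1/h)\asymp k^\omega$, its cardinality $N$ satisfies $\log N\le U(h)+O(k\log k)$.

The set where $\max_{i\le k}|\xi_i|>T$ has measure at most $k/T^2=h^p$. By Minkowski's inequality and Lemma \ref{l:sums}(iv),
\[
\|F-F\circ\gamma\|_p\le2Bh+\sum_{i\le k}h(1+\|\xi_i\|_p)+\sum_{i>k}\sqrt{\lambda_i}\|\xi_i\|_p\le Ckh .
\]
Sample each point of $\cG$ exactly $s=\lceil h^{-\kappa}\rceil$ times, and let $F_0(x)$ be the average of the observations at $\gamma(x)$. For white noise, keep only the first $\lceil h^{-1/t}\rceil$ output coordinates, which adds a bias of at most $Bh$. In both models, the averaged noise is Gaussian with second moment at most $Ch^2$, so its $p$th moment is at most $Ch^p$. This proves the error bound for a fixed design of size $Ns$, and $Ns\le m$ by \eqref{hist-cond}.

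For a random design, use the first $s$ observations at each point of $\cG$, and set $F_0=0$ if some point has fewer. Splitting the sample into $s$ blocks shows that this happens with probability at most $Ns\exp(-\lfloor m/s\rfloor/(2N))$. Since $\log(Ns/h^p)$ is bounded by a power of $k$, this probability is at most $h^p$ when the constant in \eqref{hist-cond} is large enough.
\end{proof}

\subsection{Construction of the estimator}\label{ss:construction}

Assume the hypotheses of Theorem \ref{t:ub}. Increasing $p$ if necessary, we take $p=2q+2$ with $q\in\mathbb N$, $q\ge1$.

\paragraph{Design and pilot.}
Under (A), or (E) with $\omega<1$, set
\[
\nu=\mu,\qquad w=1,\qquad F_0=0,\qquad K=2B/\eps .
\]
Otherwise, apply Theorem \ref{t:ub-gen} with exponent $2p$ and $h=\eps\exp(\log^2d)$ to obtain $\cG$ and $F_0$, and set
\[
\nu=\tfrac12(\mu+\nu_0),\qquad w=2\cdot\mathbf 1_{\cX\setminus\cG},\qquad K=\exp(2\log^2d).
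\]
Condition \eqref{hist-cond} holds because $S(\eps)\ge U(\eps)\ge U(h)+k(h)\log^2d$ and $k(h)\le Cd$. In both cases $w\D\nu=\mathrm d\mu$ and $w\le2$. Moreover, for small $\eps$,
\begin{equation}\label{pilot}
\big(\bbE\|F-F_0\|_{2p}^{2p}\big)^{\frac1{2p}}\le\tfrac12K\eps,\qquad K\to\infty,\qquad K=\E^{o(d)} .
\end{equation}

\paragraph{Reduction to finitely many inputs.}
For Hilbert-valued noise, let $\Pi=I$ and $r=1$. For white noise, let $r=\lceil(B/(\delta\eps))^{1/t}\rceil$ and let $\Pi$ be the projection onto the span of $\{\psi_l\}_{l\le r}$. Then $|F-\Pi F|\le\delta\eps$, $\bbE|\Pi E_j|^2\le r$ and $r\eps^\kappa\le C\eps^2$.

Let $\bar F:\bbR^D\to\cY$ be obtained from $\Pi F$ by integrating out the coordinates beyond the first $D$. It is $1$-Lipschitz and bounded by $B$. Also, $\|\Pi F-\bar F\|_{2p}$ is at most twice the $L^{2p}$-norm of $\sum_{i>D}\sqrt{\lambda_i}\xi_i\phi_i$. We can thus fix $D$, independently of $F$, so large that $F_0$ depends only on $x^D$ and
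\begin{equation}\label{Fbar}
\|F-\bar F\|_{2p}\le2\delta\eps .
\end{equation}

\paragraph{The Schr\"odinger operator.}
Let $W=(V-\delta d)_+$, with $V$ as in Lemma \ref{l:kernel}. Define
\[
Af=d^{-1/2}\big(\eps\sqrt{b_1}\,\partial_1f,\dots,\eps\sqrt{b_D}\,\partial_Df,\ \sqrt W f\big),\qquad f\in H^1(\mu_D).
\]
The graph norm of $A$ is equivalent to the $H^1(\mu_D)$-norm. So $A$ is a closed, densely defined operator from $L^2(\mu_D)$ to $L^2(\mu_D)^{D+1}$, and
\[
H=A^*A,\qquad\cD=\begin{pmatrix}0&A^*\\A&0\end{pmatrix}
\]
are self-adjoint. Fix a smooth $\chi:\bbR\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[1+\delta,\infty)$. Let $\Psi(s)=(1-\chi(s^2))/s$, with $\Psi(0)=0$, and note that $|\Psi|\le1$. For $\Theta\in L^2(\mu_D)^{D+1}$, let $R\Theta$ be the first component of $\Psi(\cD)(0,\Theta)$. Then $\|R\|\le1$. Applying $\Psi(\cD)\cD=I-\chi(\cD^2)$ to $(f,0)$ gives
\begin{equation}\label{RA}
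RAf=f-\chi(H)f,\qquad f\in H^1(\mu_D).
\end{equation}
All these operators act on $\cY$-valued functions coordinate by coordinate.

\paragraph{The linear estimate.}
By Lemma \ref{l:count} below, the spectral subspace of $H$ for $[0,1+\delta]$ is finite-dimensional. Let $\{f_s\}$ be an orthonormal basis of it consisting of eigenfunctions, with eigenvalues $\zeta_s$. Set
\begin{equation}\label{F1}
\widehat c_s=\frac1m\sum_{j=1}^mw(X_j)f_s(X_j^D)\,\Pi Y_j,\qquad
F_1=\sum_s\chi(\zeta_s)\widehat c_sf_s+R\big(0,\dots,0,\sqrt{W/d}\,F_0\big).
\end{equation}

\paragraph{Clipping and recentring.}
Let $\cP_x$ be the projection of $\cY$ onto the closed ball of radius $K^5\eps$ about $F_0(x)$, and put $F_2(x)=\cP_xF_1(x)$. Let $F_3$ be the first element of a fixed dense sequence in $L^p(\mu_D;\cY)$ with $\|F_3-F_2\|_p\le\eps/K$. Let $G$ be the function that Lemma \ref{l:centre} below assigns to $F_3$, with $\varrho=(1+\delta)\eps$. Since $F_3$ takes countably many values, $G$ depends measurably on the data. The final estimator is
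\[
\widehat F=\begin{cases}G&\text{if }\|G-F_0\|_p\le2K^2\eps,\\F_0&\text{otherwise.}\end{cases}
\]

\subsection{Error bounds for the estimator}

\begin{lemma}[Eigenvalue count and size of the potential]\label{l:count}
The spectral subspace of $H$ for $[0,1+\delta]$ has dimension at most $\E^{S(\eps)+2\delta d}$. Moreover, $\int W^p\D\mu_D\le C\E^{-\delta^2d/4}$.
\end{lemma}

\begin{proof}
Let $f$ be a unit vector in this subspace. We have $V\le W+\delta d$. Since $g\ge b$, we also have $\sum_{i\le D}(g(u_i)-b_i)\le S(\eps)-d$. So \eqref{log-kernel} gives
\[
\sum_\alpha\log\frac1{\rho_\alpha}\,\langle f,e_\alpha\rangle^2\le d\|Af\|_2^2+\delta d+S(\eps)-d\le S(\eps)+2\delta d .
\]
Hence $f$ cannot be orthogonal to all the $e_\alpha$ with $\rho_\alpha\ge\E^{-S(\eps)-2\delta d}$. There are at most $\E^{S(\eps)+2\delta d}$ of these, because $\sum_\alpha\rho_\alpha=1$. This proves the first claim.

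A standard normal $z$ satisfies $\bbE\,\E^{s(z^2-1)}\le\E^{2s^2}$ for $|s|\le1/4$. Since $b_i\le1/2$, it follows that $\int\E^{\delta V/2}\D\mu_D\le\E^{\delta^2d/4}$. The second claim now follows from $W^p\le C\E^{\delta(V-\delta d)/2}$.
\end{proof}

A $\cY$-valued Lipschitz map can vary at unit speed in all input directions at once, whereas a scalar one cannot. As a result, scalar Lipschitz weights almost commute with $R$.

\begin{lemma}[Weighted bound]\label{l:weight}
Let $v:\bbR^D\to[0,\infty)$ be bounded and $2p$-Lipschitz, and let $\Theta\in L^p(\mu_D;\cY^{D+1})$. Then
\[
\|v^qR\Theta\|_2\le\|\Theta\|_p\big(\|v\|_p+C\eps/\sqrt d\big)^q,
\]
where $C$ depends only on $p$ and $\chi$.
\end{lemma}

\begin{proof}
We work in the complexified spaces of $\cY$-valued functions. For real $\theta$, multiplication by $\E^{\I\theta v}$ is unitary and preserves the domain of $A$. The product rule gives
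\[
\E^{\I\theta v}A\E^{-\I\theta v}=A-\I\theta\Gamma,\qquad\Gamma f=\eps d^{-1/2}\big(\sqrt{b_1}\,\partial_1v,\dots,\sqrt{b_D}\,\partial_Dv,0\big)f .
\]
Since $b_i\le1$ and $|\nabla v|\le2p$, we have $\|\Gamma\|\le2p\eps/\sqrt d$. Taking adjoints, we obtain $\E^{\I\theta v}\cD\E^{-\I\theta v}=\cD+\theta\cB$, where $\cB$ is self-adjoint and $\|\cB\|=\|\Gamma\|$. Consequently,
\begin{equation}\label{conj}
\E^{\I\theta v}\Psi(\cD)=\Psi(\cD+\theta\cB)\E^{\I\theta v}.
\end{equation}

The function $\Psi$ and all its derivatives belong to $L^2(\bbR)$. Hence $\Psi(z)=\int\E^{\I sz}\widehat\Psi(s)\D s$, where $M_j=\int|s|^j|\widehat\Psi(s)|\D s$ is finite for every $j\ge0$. By the iterated Duhamel formula, $\theta\mapsto\E^{\I s(\cD+\theta\cB)}$ is smooth in operator norm, and its $j$th derivative has norm at most $(|s|\|\cB\|)^j$. So $\theta\mapsto\Psi(\cD+\theta\cB)$ is smooth, and for $1\le j\le q$ its $j$th derivative has norm at most $M_j\|\cB\|^j\le(C\eps/\sqrt d)^j$. For $j=0$ we use $\|\Psi(\cD)\|\le1$.

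Now differentiate \eqref{conj} $q$ times at $\theta=0$, and apply the result to $(0,\Theta)$. This gives
\[
\|v^qR\Theta\|_2\le\sum_{j=0}^q\binom qj\Big(\frac{C\eps}{\sqrt d}\Big)^j\|v^{q-j}\Theta\|_2 .
\]
Since $(q-j+1)/p\le1/2$, H\"older's inequality yields $\|v^{q-j}\Theta\|_2\le\|v\|_p^{q-j}\|\Theta\|_p$, and the result follows.
\end{proof}

The last lemma converts weighted $L^2$-bounds into an $L^p$-bound with almost no loss in the constant.

\begin{lemma}[Recentring]\label{l:centre}
Let $F_3\in L^p(\mu_D;\cY)$ and $\varrho>0$. Let $\mathcal C$ be the set of bounded $1$-Lipschitz maps $f:\bbR^D\to\cY$ such that
\begin{equation}\label{C-def}
\|v^q(f-F_3)\|_2\le\varrho\,(\|v\|_p+\delta\varrho)^q
\end{equation}
for every bounded $2p$-Lipschitz function $v\ge0$. Then there is $G\in L^p(\mu_D;\cY)$ with $\|f-G\|_p\le(1+\delta)^{q+1}\varrho$ for all $f\in\mathcal C$.
\end{lemma}

\begin{proof}
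\textit{Step 1: Reduction to averages.}
Put $\varrho'=(1+\delta)^{q+1}\varrho$. Closed balls in $L^p(\mu_D;\cY)$ are weakly compact. By the finite intersection property, it suffices to find $G$ for finitely many elements $f_1,\dots,f_N\in\mathcal C$. Suppose that there is none. Then the convex set
\[
\{y\in\bbR^N:\text{there is $G$ with }y_j\ge\|f_j-G\|_p^p\text{ for all }j\}
\]
is disjoint from $(-\infty,\varrho'^p)^N$. A separating hyperplane gives a probability distribution $\pi$ on $\{f_1,\dots,f_N\}$ such that $\bbE_\pi\|f-G\|_p^p\ge\varrho'^p$ for every $G$. We contradict this with the choice
\[
G(x)=\operatorname*{argmin}_{y\in\cY}\ \bbE_\pi|f(x)-y|^p .
\]
The minimizer is unique and lies in the convex hull of the $f_j(x)$, so $G$ is bounded. With $J(y)=|y|^{p-2}y$, it satisfies
\begin{equation}\label{foc}
\bbE_\pi J(f(x)-G(x))=0 .
\end{equation}

\smallskip\noindent\textit{Step 2: $G$ is Lipschitz.}
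Fix $x,x'$. Put $y=f(x)-G(x)$, $y'=f(x')-G(x')$ and $\vartheta=|y|^{p-2}+|y'|^{p-2}$. We use the elementary inequalities
\[
\langle J(y)-J(y'),y-y'\rangle\ge\tfrac12\vartheta|y-y'|^2,\qquad|J(y)-J(y')|\le(p-1)\vartheta|y-y'| .
\]
Together with \eqref{foc}, they give
\[
\tfrac12\bbE_\pi\vartheta|y-y'|^2\le\bbE_\pi\langle J(y)-J(y'),f(x)-f(x')\rangle\le(p-1)|x-x'|\,\bbE_\pi\vartheta|y-y'| .
\]
Hence $|y-y'|\le2(p-1)|x-x'|$ for at least one $f$ in the support of $\pi$. It follows that $|G(x)-G(x')|\le(2p-1)|x-x'|$. Thus $v_f=|f-G|$ is bounded and $2p$-Lipschitz for every $f\in\mathcal C$.

\smallskip\noindent\textit{Step 3: The average error.}
By \eqref{foc}, the point $G(x)$ also minimizes $y\mapsto\bbE_\pi v_f(x)^{2q}|f(x)-y|^2$. Let $\Delta^p=\bbE_\pi\|v_f\|_p^p$. Comparing with $y=F_3(x)$, and then using \eqref{C-def} and the inequalities of Jensen and Minkowski, we get
\[
\Delta^p\le\bbE_\pi\|v_f^q(f-F_3)\|_2^2\le\varrho^2\,\bbE_\pi(\|v_f\|_p+\delta\varrho)^{2q}\le\varrho^2(\Delta+\delta\varrho)^{2q}.
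\]
If $\Delta\ge\varrho$, this implies $\Delta^2\le\varrho^2(1+\delta)^{2q}$. In either case $\Delta<\varrho'$, which is the required contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:ub}}

\begin{proof}
\textit{Step 1: Error decomposition.}
Let $c_s=\int\bar Ff_s\D\mu_D$, and define
\[
Z=\sum_s\chi(\zeta_s)(\widehat c_s-c_s)f_s,\qquad
\Theta=d^{-1/2}\big(\eps\sqrt{b_1}\,\partial_1\bar F,\dots,\eps\sqrt{b_D}\,\partial_D\bar F,\ \sqrt W(\bar F-F_0)\big).
\]
By \eqref{RA} and \eqref{F1},
\begin{equation}\label{split}
\bar F-(F_1-Z)=R\Theta .
\end{equation}
Each $\widehat c_s$ has mean $c_s$, and $\bbE|\widehat c_s-c_s|^2\le2(B^2+\sigma^2r)/m$. Lemma \ref{l:count} and the hypothesis on $m$ therefore give $\bbE\|Z\|_2^2\le C\eps^2\E^{-\delta d}$. Consider the event
\[
\Omega=\big\{\|Z\|_2\le\eps\E^{-\delta d/4},\ \ \|\bar F-F_0\|_{2p}\le K^2\eps\big\}.
\]
By \eqref{pilot}, \eqref{Fbar} and Markov's inequality, $\bbP(\Omega^c)\le C\E^{-\delta d/2}+K^{-2p}\le2K^{-8}$ for small $\eps$.

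\smallskip\noindent\textit{Step 2: The error on $\Omega$.}
We have $|\partial_i\bar F|\le1$ almost everywhere and $\sum_{i\le D}b_i\le d$. By H\"older's inequality, Lemma \ref{l:count} and the fact that $K=\E^{o(d)}$,
\begin{equation}\label{Theta}
\|\Theta\|_p\le\eps+d^{-1/2}\|\sqrt W\|_{2p}\,K^2\eps=(1+o(1))\eps .
\end{equation}
Each $\cP_x$ is $1$-Lipschitz, and its range has diameter $2K^5\eps$. So \eqref{split} gives the pointwise bound
\begin{align*}
|\bar F-F_2|&\le|\bar F-\cP_x\bar F|+|\cP_x\bar F-\cP_x(F_1-Z)|+|\cP_x(F_1-Z)-\cP_xF_1|\\
&\le\frac{|\bar F-F_0|^2}{K^5\eps}+|R\Theta|+\min\{|Z|,2K^5\eps\}.
\end{align*}
The first term has $L^p$-norm at most $\eps/K$. The third has $L^p$-norm at most $(2K^5\eps)^{1-2/p}\|Z\|_2^{2/p}=o(\eps)$. Thus $|\bar F-F_3|$ is bounded by $|R\Theta|$ plus a function whose $L^p$-norm is $o(\eps)$. By Lemma \ref{l:weight} and H\"older's inequality,
\begin{equation}\label{weighted-final}
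\|v^q(\bar F-F_3)\|_2\le\big(\|\Theta\|_p+o(\eps)\big)\big(\|v\|_p+C\eps/\sqrt d\big)^q
\end{equation}
for every bounded $2p$-Lipschitz $v\ge0$. In view of \eqref{Theta}, the map $\bar F$ satisfies \eqref{C-def} with $\varrho=(1+\delta)\eps$ once $\eps$ is small. Hence $\|\bar F-G\|_p\le(1+\delta)^{q+2}\eps$. In particular $\|G-F_0\|_p\le2K^2\eps$, so $\widehat F=G$ on $\Omega$.

\smallskip\noindent\textit{Step 3: The expected error.}
We always have $\|\bar F-\widehat F\|_p\le\|\bar F-F_0\|_p+2K^2\eps$. By the Cauchy--Schwarz inequality, $\Omega^c$ contributes at most $3K^2\eps\,\bbP(\Omega^c)^{1/2}=o(\eps)$ to the expectation. Adding \eqref{Fbar}, we conclude that
\[
\bbE\|F-\widehat F\|_p\le\big((1+\delta)^{q+2}+2\delta+o(1)\big)\eps\le(1+C_p\delta)\eps .\qedhere
\]
\end{proof}

\begin{remark}
For $p\le2$, clipping and recentring are unnecessary. Since $\|R\|\le1$, the identity \eqref{split} gives $\|\bar F-F_1\|_2\le\|\Theta\|_2+\|Z\|_2$. So $F_1$, which is linear in the responses, already attains the bound.
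\end{remark}

\section{Proofs of the results in Section \ref{ss:main}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Note that $\eps_m\to0$. Fix $\eta\in(0,1]$ and let $\delta=\eta/12$. By Lemma \ref{l:sums}(ii), the hypothesis of Theorem \ref{t:lb} holds at $\eps=\E^{-\eta}\eps_m$, and that of Theorem \ref{t:ub} holds at $\eps=\E^\eta\eps_m$. Therefore, for large $m$,
\[
(1-2\delta)\E^{-\eta}\eps_m\le\Mad\le\Mrand\le(1+C_p\delta)\E^\eta\eps_m .
\]
Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Since the $\lambda_i$ are nonincreasing,
\[
U(h)+\kappa\log(1/h)=\max_{k\in\mathbb N_0}\big\{\log\sqrt{\lambda_1\cdots\lambda_k}+(k+\kappa)\log(1/h)\big\}.
\]
This equals $\log m$ exactly at $h_m=\max_k(\sqrt{\lambda_1\cdots\lambda_k}/m)^{1/(k+\kappa)}$, and $h_m\to0$. Lemma \ref{l:sums}(iv) gives $\Lambda(\E h_m)=\log m+o(d(\E h_m))$. By Lemma \ref{l:sums}(ii), for each fixed $\eta\in(0,1]$ and all large $m$,
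\[
\Lambda(\E^{1+\eta}h_m)<\log m<\Lambda(\E^{1-\eta}h_m).
\]
Hence $\eps_m\sim\E h_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Any fixed number of terms of $S(\eps)$ contribute $O(\log(1/\eps))$. Since $g$ is increasing, comparing the remaining sum with an integral gives
\[
\Lambda(\eps)\sim(c_0/\eps^2)^{1/\tau}\int_0^\infty g(s^{-\tau})\D s .
\]
By \eqref{g-facts}, $g'(u)\D u=\beta\D a$ and $\mathrm da=-u\D\beta$. Fubini's theorem then yields
\[
\int_0^\infty g(s^{-\tau})\D s=\int_0^\infty u^{-1/\tau}g'(u)\D u=\int_0^\infty\beta\,u^{1-1/\tau}\D\beta=I_\tau .
\]
Solving $\Lambda(\eps_m)=\log m$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix $\eta\in(0,1)$. First let $\log(1/h)=(1-\eta)C_*(\log m)^{\omega/(\omega+1)}$. By Lemma \ref{l:sums}(iii) and (iv), the right side of \eqref{hist-cond} is asymptotic to $U(h)\sim(1-\eta)^{(\omega+1)/\omega}\log m$. Theorem \ref{t:ub-gen} therefore bounds all three risks by $Ck(h)h=h^{1-o(1)}$.

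Next let $\log(1/h)=(1+\eta)C_*(\iota^{-1}\log m)^{\omega/(\omega+1)}$. Then $\iota U(h)\sim(1+\eta)^{(\omega+1)/\omega}\log m$. So Theorem \ref{t:lb-gen} applies for some $\delta>0$, and all three risks are at least $h^{1+o(1)}$. Letting $\eta\to0$ proves the two bounds.

If the densities are uniformly bounded, then $\mu$ is $1$-regular. If they all equal $\varphi$, then $\mu$ is $\iota$-regular with $\iota=\int\min\{\varphi,M\}$ for every $M>0$, and this tends to $1$ as $M\to\infty$.
\end{proof}

\section{Further discussion}\label{sec:further}

\subsection{Two examples}

In both examples, Assumption \ref{ass:gauss} is in force. Let $\mu$ be the Wiener measure on $\cX=L^2[0,1]$. Then $\lambda_i\sim(\pi i)^{-2}$, and
\[
I_2=\sum_{j\ge0}\int_0^\infty\beta\,\E^{-(j+1/2)\beta}\D\beta=\sum_{j\ge0}\frac1{(j+1/2)^2}=\frac{\pi^2}2 .
\]
Theorem \ref{thm:alg} gives, for every $1\le p<\infty$,
\[
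\Mrand\sim\frac{\pi L}{2\log m}.
\]

Now let $\lambda_i=\E^{-\tau i}$. With $j=k+\kappa$, the negative logarithm of the $k$th term in Theorem \ref{thm:exp} is
\[
\frac{\log m+\tau\kappa(\kappa-1)/4}{j}+\frac{\tau j}4-\frac{\tau(2\kappa-1)}4 .
\]
Minimizing over $k$ gives
\[
\Mrand\sim L\exp\Big(1+\frac{\tau(2\kappa-1)}4-\sqrt{\tau\log m}\Big).
\]
Here the risk in the white noise model exceeds that in the Hilbert-valued model by the asymptotic factor $\E^{\tau/(2t)}$. For the Wiener measure, the two risks are asymptotically equal.

\subsection{The role of the hypotheses}

Theorem \ref{thm:main} does not extend to fixed designs, since under (A) their risk has a larger order \cite[Theorem 1]{Liu}. The next result shows that $\dim\cY=\infty$ is needed, and that the threshold $\tau/2$ in Assumption \ref{ass:gauss}(i) cannot be raised. It uses the rank bound on the derivative from \cite{AGM,Liu}.

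\begin{proposition}
Let $\mu$ be Gaussian. Suppose that $\dim\cY<\infty$, or that (A) holds with white noise and $t>\tau/2$. Then $\Mrand=o(\eps_m)$ for every $1\le p<\infty$.
\end{proposition}

\begin{proof}
Follow the proof of Theorem \ref{t:ub} with $\eps=\E\eps_m$, which is admissible for every $\delta<1/2$ by Lemma \ref{l:sums}(ii). In both cases, $\bar F$ takes values in a space of dimension $r'=o(d)$. Its derivative has operator norm at most one and rank at most $r'$, so $\sum_i|\partial_i\bar F|^2\le r'$. Thus \eqref{Theta} improves to $\|\Theta\|_p=o(\eps)$. By \eqref{weighted-final}, we may then use $\varrho=\delta\eps$ in the construction. The resulting risk is at most $C_p\delta\eps$ for large $m$, and $\delta$ is arbitrary.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For Gaussian measures, we found the exact asymptotics of the minimax risk of Lipschitz operator learning under random and adaptive designs. The two bounds meet because of the identity \eqref{log-kernel}, which ties the least favourable prior to the energy that the Lipschitz condition controls. For general product measures with exponential decay, we closed the gap for $\omega<1$ and, for bounded or identical densities, identified the rate constant.

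Several problems remain. The asymptotic equality for the risk is proved only for Gaussian measures, and we expect its constant to depend on the coordinate laws in general. We do not determine the constant for finite-dimensional outputs, for white noise with algebraic decay and $t\ge\tau/2$, or when Assumption \ref{ass:gauss}(ii) fails. Finally, the recentring step used for $p>2$ is not constructive, and it would be interesting to know whether a linear estimator attains the same constant.

\end{document}
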